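# The zero-noise spectrum of stochastic integrate-and-fire oscillators: resonance expansions and a Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxendale and Mayberry located small-noise pseudo-eigenvalues of the firing-phase operator of a phase-locked integrate-and-fire oscillator, with error $O(\varepsilon)$. We determine the true eigenvalues, with multiplicities, for every hyperbolic firing map, allowing discontinuities and chaotic repellers. For smooth data we obtain complete expansions in powers of $\varepsilon^2$. We also treat Diophantine quasi-periodic firing, where the eigenvalues obey a Weyl law and fill the unit disc. When the firing map is a diffeomorphism, these results cover almost every value of the mean input.

## 1. Setting and previous results

Let $\gamma\ge0$. The *data* are 1-periodic $C^2$ functions $I,g,h$ with $h<g$. After a firing at time $s$, the potential satisfies
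$$dX_t=(-\gamma X_t+I(t))\,dt+\varepsilon\,dW_t,\qquad X_s=h(s),$$
until $\tau=\inf\{t>s:X_t=g(t)\}$. We study
$$T^\varepsilon\phi(s)=\mathbb E_s\,\phi(\tau)$$
on the space $\mathcal B$ of bounded Borel functions on $\mathbb S=\mathbb R/\mathbb Z$, with the supremum norm. Put
$$G(t)=\int_0^te^{\gamma u}I(u)\,du-e^{\gamma t}g(t),\quad H(t)=\int_0^te^{\gamma u}I(u)\,du-e^{\gamma t}h(t),\quad v(t)=\int_0^te^{2\gamma u}du .$$
The process $Y_t=\int_0^te^{\gamma u}I(u)\,du-e^{\gamma t}X_t$ is a Brownian motion in the clock $\varepsilon^2v$. It starts at $H(s)>G(s)$ and first meets $G$ at time $\tau$. Throughout we assume $\limsup_{t\to\infty}G(t)=\infty$. This is condition (A) of Baxendale and Mayberry [BM]. Their condition (B) is $G'>0$.

**Previous results.** Suppose that the noise-free firing map has a stable and an unstable fixed point, with multipliers $c_s$ and $c_u$, and that all other orbits converge to the stable one. Theorem 2 of [BM] writes $T^\varepsilon=T^\varepsilon_{lp}+T^\varepsilon_{up}$, where $\|T^\varepsilon_{lp}\|<r$ and every eigenvalue of $T^\varepsilon_{up}$ of modulus greater than $r$ has the form
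$$c_s^n+O(\varepsilon)\qquad\text{or}\qquad |c_u|^{-1}c_u^{-n}+O(\varepsilon).$$
Their Remark 3 extends this to cycles, and their Theorem 3 to certain discontinuous maps with a globally attracting cycle. These statements concern the pseudospectrum of the non-normal operator $T^\varepsilon$. I know of no stronger result for this operator.

Mayberry [M] proves the analogous statement for Gaussian perturbations of circle maps. He explicitly leaves aside the passage to the true spectrum and asks about chaotic maps. His Remarks 1–2 announce higher-order expansions for $T_{up}^\varepsilon$, with details left to the reader.

Spectral stability under noise is known for expanding and Anosov maps [BY, KL, GL], and formal weak-noise expansions appear in [CDMV]. Borisyuk and Rassoul-Agha [BR] relate phase locking and quasi-periodicity of stochastic circle maps to the geometry of the spectrum.

## 2. New results

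When the noise-free trajectory grazes the threshold, noise can select any of several firing times. We therefore use the relation
$$\hat\Gamma=\{(s,t):t>s,\ G(t)=H(s),\ G\le H(s)\text{ on }[s,t]\}.$$
Shifting both times by 1 multiplies $G(t)-H(s)$ by $e^\gamma$ and $v(t)-v(s)$ by $e^{2\gamma}$. The set $\hat\Gamma$ is closed and invariant under this shift, and $t-s$ is bounded on it. It projects to a compact set $\Gamma\subset\mathbb S^2$.

The *firing map* is $f(s)=\min\{t:(s,t)\in\hat\Gamma\}$. We use the same letter modulo 1. Call $s$ *regular* if $G'(f(s))>0$. Regular points form an open set. Over this set $\hat\Gamma$ is the graph of $f$, and $f$ is as smooth as the data. For regular $s$ put
$$\sigma(s)=\frac{\sqrt{v(f(s))-v(s)}}{G'(f(s))}.$$

A *$\delta$-chain* is a sequence $(\theta_i)$ with each $(\theta_i,\theta_{i+1})$ within $\delta$ of $\Gamma$. The *chain recurrent set* $R$ consists of the points that lie on a periodic $\delta$-chain for every $\delta>0$.

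**Hypothesis (H).** All points of $R$ are regular, and $R$ is the disjoint union of:

- finitely many cycles $P$, with multipliers $c_P=\prod_{\theta\in P}f'(\theta)$ satisfying $|c_P|\ne1$;
- a compact, possibly empty, set $\Lambda$ with $f(\Lambda)\subset\Lambda$ and $|(f^n)'|>1$ on $\Lambda$ for some $n$.

Nothing is assumed about grazing outside $R$.

The *resonances* of a cycle $P$ of period $q$ are the nonzero solutions $\mu$ of
$$\mu^q=c_P^n\quad\text{if }|c_P|<1,\qquad \mu^q=|c_P|^{-1}c_P^{-n}\quad\text{if }|c_P|>1,\qquad n=0,1,\dots,$$
where $0^0=1$. The resonances of $\Lambda$ are the reciprocals of the zeros, with multiplicity, of
$$d_\Lambda(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{\theta\in\Lambda,\ f^n\theta=\theta}\frac1{|1-(f^n)'(\theta)|}\Big).$$
For $C^\infty$ data this function is entire [R]. Resonances of different pieces are listed together, and eigenvalues are counted with algebraic multiplicity.

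**Theorem 1 (hyperbolic firing).** *Assume (H). If $\Lambda\neq\emptyset$, assume also that the data are $C^\infty$. Let $r>0$ not be the modulus of a resonance, and let $\mu_1,\dots,\mu_J$ be the resonances of modulus greater than $r$. For small $\varepsilon$, the spectrum of $T^\varepsilon$ in $\{|z|\ge r\}$ consists of exactly $J$ eigenvalues. They can be labelled so that $\lambda_j(\varepsilon)\to\mu_j$ and the following hold.*

*(a) If $\mu_j$ comes from a cycle $P$, then $\lambda_j-\mu_j$ is $o(\varepsilon)$ for $C^2$ data and $O(\varepsilon^2)$ for $C^3$ data. For $C^\infty$ data there is a complete asymptotic expansion*
$$\lambda_j(\varepsilon)\sim\mu_j+\sum_{n\ge1}\mu_{j,n}\varepsilon^{2n}.\tag{1}$$
*This holds even if several pieces of $R$ contribute the same resonance.*

*(b) For a resonance $\mu$ of $\Lambda$ of multiplicity $m$, the corresponding $m$ eigenvalues agree up to $O(\varepsilon^\infty)$ with those of an $m\times m$ matrix having a complete expansion in $\varepsilon^2$. In particular they equal $\mu+O(\varepsilon^{2/m})$, and (1) holds if $m=1$.*

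The rate $\varepsilon^2$ is sharp. Take $\gamma=0$, $I=g=1$ and $h=k\sin2\pi t$, with $c_P=1-2\pi k\in(0,1)$. Section 7 shows that $T^\varepsilon$ has the eigenvalue
$$c_P+\frac{2\pi^2}{1+c_P}\,\varepsilon^2+O(\varepsilon^4).\tag{2}$$

Next suppose that the data are $C^\infty$ and $G',H'>0$, so that $f=G^{-1}\circ H$ is a circle diffeomorphism. Suppose its rotation number $\rho$ is Diophantine: $|q\rho-p|\ge cq^{-C}$ for all integers $p$ and $q\ge1$. The Herman–Yoccoz theorem [Y] gives a lift $\psi$ of an increasing $C^\infty$ circle diffeomorphism with $\psi\circ f=\psi+\rho$. Put
$$D=\int_0^1\sigma(s)^2\,\psi'(f(s))^2\,\psi'(s)\,ds,\qquad \xi_r=\sqrt{\frac{\log(1/r)}{2\pi^2D}} .$$

**Theorem 2 (quasi-periodic firing).** *Under these assumptions there are polynomials $Q_1,Q_2,\dots$ with the following property. Fix $r\in(0,1)$ and $N\ge1$. For small $\varepsilon$, the spectrum of $T^\varepsilon$ in $\{|z|\ge r\}$ consists of eigenvalues $(\lambda_k)_{k\in\mathcal K}$, where $\mathcal K\subset\mathbb Z$ satisfies*
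$$\{|k|\le\xi_r/\varepsilon-C\}\subset\mathcal K\subset\{|k|\le\xi_r/\varepsilon+C\},$$
*and, uniformly in $k\in\mathcal K$,*
$$\lambda_k=e^{2\pi ik\rho-2\pi^2D\varepsilon^2k^2}\Big(1+\sum_{j=1}^{N-1}\varepsilon^jQ_j(\varepsilon k)\Big)+O(\varepsilon^N).\tag{3}$$
*Consequently*
$$\#\{\lambda\in\operatorname{spec}T^\varepsilon:|\lambda|\ge r\}=\frac1{\pi\varepsilon}\sqrt{\frac{2\log(1/r)}{D}}+O(1),$$
*and $\operatorname{spec}T^\varepsilon$ converges to the closed unit disc in the Hausdorff metric.*

**Theorem 3 (scope).**

*(a) The hypotheses of either Theorem 2 or Theorem 3 of [BM] imply (H) with $\Lambda=\emptyset$.*

*(b) Fix $C^\infty$ functions $I,g$ with $G'>0$. Then (H) holds for an open dense set of $C^\infty$ resets $h<g$.*

*(c) Fix $C^\infty$ data and replace $I$ by $I+a$. For Lebesgue-almost every $a$ in the half-line where $G',H'>0$, either Theorem 1 or Theorem 2 applies.*

Recurrent grazing, non-hyperbolic cycles and Liouville rotation numbers are not treated here.

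Below, $c$ and $C$ are positive constants independent of $\varepsilon$. *Exponentially small* means $O(e^{-c/\varepsilon^2})$.

## 3. The transition kernel

**Lemma 4.** *For each $\delta>0$, $\sup_s\mathbb P_s\big(\operatorname{dist}((s,\tau),\hat\Gamma)\ge\delta\big)$ is exponentially small.*

*Proof.* Take $s\in[0,1]$, and fix $t_*>1$ with $G(t_*)>1+\max_{[0,1]}H$. If $\sup_{[s,t_*]}|Y-H(s)|\le\eta<1$, then
$$\tau<t_*,\qquad |G(\tau)-H(s)|\le\eta,\qquad G\le H(s)+\eta\ \text{ on }[s,\tau].$$
Every limit of such pairs $(s,\tau)$ as $\eta\to0$ lies in $\hat\Gamma$. By compactness, for some fixed $\eta$ all such pairs are within $\delta$ of $\hat\Gamma$. The reflection principle bounds the complementary event. ∎

Define the shift-invariant function
$$S(s,t)=\frac{G(t)-H(s)}{\sqrt{v(t)-v(s)}}.$$
Expansions of Brownian exit densities go back to Ferebee [F2]. We prove the uniform version that we need.

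**Lemma 5.** *Let the data be $C^\ell$, $2\le\ell\le\infty$, and let $K\subset\mathbb S$ be a compact set of regular points. For small $\delta$, on $\Omega_\delta=\{(s,t):s\in K,\ |t-f(s)|\le\delta\}$ we have $\partial_tS\ge c$, and the density of $\tau$ is*
$$p^\varepsilon(s,t)=\frac{a^\varepsilon(s,t)}{\sqrt{2\pi}\,\varepsilon}\,e^{-S(s,t)^2/2\varepsilon^2},\qquad a^\varepsilon=a_0+O(\varepsilon^2)\ \text{ uniformly}.$$
*Here $a_0\in C^{\ell-1}$, and $a_0=\partial_tS=1/\sigma(s)$ at $t=f(s)$. If $\ell=\infty$, then $a^\varepsilon\sim\sum_{j\geq 0}\varepsilon^{2j}a_j$ uniformly, with smooth $a_j$.*

*Proof.* By periodicity take $s\in[0,1]$. Let $q_H(s,t)$ be the transition density of $Y$ from $(s,H(s))$ to $(t,G(t))$, and $q_G(u,t)$ the one from $(u,G(u))$ to $(t,G(t))$. For a $C^2$ boundary, the first-passage density exists and satisfies the classical Volterra equation [F1, D]. In our variables it reads
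$$p^\varepsilon(s,t)=b_0(s,t)q_H(s,t)-\int_s^tp^\varepsilon(s,u)\,k(u,t)\,q_G(u,t)\,du,$$
where
$$b_0=G'(t)-v'(t)\frac{G(t)-H(s)}{v(t)-v(s)},\qquad k=G'(t)-v'(t)\frac{G(t)-G(u)}{v(t)-v(u)}=O(t-u).$$
Put $b^\varepsilon=p^\varepsilon/q_H$. Then
$$b^\varepsilon(s,t)=b_0(s,t)-\int_s^tk(u,t)\,\pi(u)\,du,\qquad \pi(u)=\frac{p^\varepsilon(s,u)q_G(u,t)}{q_H(s,t)}.\tag{4}$$
By the Markov property, $\pi$ is the density of $\tau$ for the bridge conditioned on $Y_t=G(t)$. Hence $b^\varepsilon=O(1)$ on $\Omega_{2\delta}$, for small $\delta$.

Under this bridge, $Y_u-G(u)$ has mean $\beta(u)$ and variance $\varepsilon^2w(u)$, where
$$\beta(u)=H(s)-G(u)+\frac{v(u)-v(s)}{v(t)-v(s)}\big(G(t)-H(s)\big),\qquad w(u)=\frac{(v(u)-v(s))(v(t)-v(u))}{v(t)-v(s)}.$$
The quotient $\beta(u)/(t-u)$ is jointly continuous up to $u=t$, where it equals $b_0(s,t)$. It is positive on $[s,t]$ when $t=f(s)$. After shrinking $\delta$, we therefore have $\beta(u)\ge c(t-u)$ on $\Omega_{2\delta}$. By the tail bound for the maximum of a Brownian bridge, $\int_s^{t-\eta}\pi$ is exponentially small for each fixed $\eta>0$.

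Next,
$$\pi(u)=b^\varepsilon(s,u)\,\frac{e^{-\beta^2/2\varepsilon^2w}}{\varepsilon\sqrt{2\pi w}}.$$
For $x=t-u\in[0,\eta]$ write $k/\sqrt{2\pi w}=\sqrt x\,\alpha_1(s,t,x)$ and $\beta^2/2w=x\,\alpha_2(s,t,x)$. Then $\alpha_1$ is bounded and $\alpha_2\ge c$. Both are smooth if $\ell=\infty$. Substituting $x=\varepsilon^2y$ in (4) gives, up to an exponentially small error,
$$b^\varepsilon(s,t)=b_0(s,t)-\varepsilon^2\int_0^{\eta/\varepsilon^2}b^\varepsilon(s,t-\varepsilon^2y)\,\alpha_1(s,t,\varepsilon^2y)\,e^{-y\alpha_2(s,t,\varepsilon^2y)}\sqrt y\,dy.\tag{5}$$
With $\eta=\delta/2$, this yields $b^\varepsilon=b_0+O(\varepsilon^2)$ on $\Omega_{3\delta/2}$.

Now let $\ell=\infty$ and $\delta_N=(1+2^{-N})\delta$. Suppose that $b^\varepsilon=\sum_{j<N}\varepsilon^{2j}b_j+O(\varepsilon^{2N})$ on $\Omega_{\delta_N}$, with smooth $b_j$. Insert this in (5) with $\eta=\delta_N-\delta_{N+1}$. The $n$th derivative in $x$ of
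$$b_j(s,t-x)\,\alpha_1(s,t,x)\,e^{-y\alpha_2(s,t,x)}$$
is $O((1+y)^ne^{-cy})$. We may therefore apply Taylor's formula at $x=0$ and integrate its terms over $y\in(0,\infty)$. This gives the expansion with $N+1$ terms on $\Omega_{\delta_{N+1}}$, again with smooth coefficients.

Finally, $a^\varepsilon=b^\varepsilon/\sqrt{v(t)-v(s)}$. The values at $t=f(s)$ follow by substitution, and $\partial_tS\ge c$ follows by continuity. ∎

**Cutoffs.** For a shift-invariant Borel function $\chi:\mathbb R^2\to[0,1]$, write
$$T_\chi^\varepsilon\phi(s)=\mathbb E_s[\chi(s,\tau)\phi(\tau)].$$

For $C^\infty$ data we will use $\chi=1_{\Omega_\delta}\,\chi_1(s)\chi_2(S(s,t))$. Here $\chi_1$ is smooth and supported in the interior of $K$. The function $\chi_2$ is smooth, equals 1 near 0, and is supported in a small interval $(-y_0,y_0)$.

By Borel's lemma there is a smooth shift-invariant function $a(s,t,\eta)$ with $a^\varepsilon(s,t)=a(s,t,\varepsilon^2)+O(\varepsilon^\infty)$. Let $t=\Phi(s,y)$ solve $S(s,t)=y$ in $\Omega_\delta$. Changing variables gives
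$$\|T^\varepsilon_\chi-M^\varepsilon\|_{\mathcal B}=O(\varepsilon^\infty),\qquad M^\varepsilon\phi(s)=\mathbb E\big[A(s,\varepsilon Z,\varepsilon^2)\,\phi(\Phi(s,\varepsilon Z))\big].\tag{6}$$
Here $Z$ is standard normal and $A(s,y,\eta)=\chi_1(s)\chi_2(y)\,a(s,\Phi,\eta)\,\partial_y\Phi$. In particular $\Phi(s,0)=f(s)$ and $A(s,0,0)=\chi_1(s)$. The kernel of $M^\varepsilon$ on $\mathbb S^2$ is smooth, with $C^k$ norm $O(\varepsilon^{-k-1})$.

## 4. Localization of the true spectrum

Let $\mathcal D\subset\mathbb C$ be a finite union of open discs. It may depend on $\varepsilon$, but must contain a fixed disc $\{|z|<r_0\}$. Call an operator $A$ *$(\mathcal D,L)$-controlled* if $z-A$ is invertible and $\|(z-A)^{-1}\|\le L$ for all $z\notin\mathcal D$. Its *counts* are the ranks of the Riesz projections belonging to the components of $\mathcal D$ that do not contain 0. Counts are constant along norm-continuous paths of operators with spectrum in $\mathcal D$.

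We use two elementary facts.

**(S1)** If $A$ is $(\mathcal D,L)$-controlled and $\|A'-A\|\le1/(2L)$, then $A'$ is $(\mathcal D,2L)$-controlled, with the same counts. This follows from the Neumann series along the segment from $A$ to $A'$.

**(S2)** Let $A_1,A_2$ be bounded maps in opposite directions between two Banach spaces. If $A_1A_2$ is $(\mathcal D,L)$-controlled, then $A_2A_1$ is $(\mathcal D,(1+\|A_1\|\|A_2\|L)/r_0)$-controlled, with the same counts. Indeed,
$$(z-A_2A_1)^{-1}=z^{-1}\big(1+A_2(z-A_1A_2)^{-1}A_1\big),$$
and $A_1,A_2$ map corresponding spectral subspaces away from 0 injectively into one another.

The next lemma develops the triangular decomposition of [M, BM]. It uses the box graph familiar from computational Conley theory.

**Lemma 6.** *Suppose that $R$ consists of regular points. Let $\chi$ vanish outside a set $\Omega_\delta$ as in Lemma 5, and equal 1 near $\{(s,f(s)):s\in R\}$. If $T^\varepsilon_\chi$ is $(\mathcal D,e^{C/\varepsilon})$-controlled, then for small $\varepsilon$ the spectrum of $T^\varepsilon$ lies in $\mathcal D$, and the two operators have the same counts.*

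*Proof.* By Lemma 4, $R$ has a neighbourhood $U$ such that $\sup_{s\in U}\mathbb P_s(\chi(s,\tau)\ne1)$ is exponentially small.

Partition $\mathbb S$ into equal half-open arcs. Draw an edge $J\to J'$ if $\bar J\times\bar J'$ meets $\Gamma$. Call an arc *cyclic* if it lies on a directed cycle, loops included. As the mesh tends to 0, every limit of points in cyclic arcs is chain recurrent. Fix a partition for which all cyclic arcs lie in $U$.

Put
$$A_\chi=\sum_{J\to J'}1_JT_\chi^\varepsilon1_{J'}.$$
Define $A$ by the same sum, with $T^\varepsilon$ replacing $T^\varepsilon_\chi$ when $J$ is not cyclic. By Lemma 4 and the choice of $U$, both $\|A_\chi-T_\chi^\varepsilon\|$ and $\|A-T^\varepsilon\|$ are exponentially small.

Order the $n$ strongly connected components of the graph so that no edge goes backwards. Then $A$ and $A_\chi$ are block triangular. They have the same diagonal part $\Delta$, because non-cyclic arcs give zero diagonal blocks.

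By (S1), $A_\chi$ is $(\mathcal D,L)$-controlled with $L=2e^{C/\varepsilon}$. Its kernel is bounded, so it factors through $L^2$, where it is Hilbert–Schmidt. Its spectrum is therefore countable and its resolvent set is connected. For large $|z|$, its resolvent is block triangular, with diagonal part inverse to $z-\Delta$. By analytic continuation this holds on the whole resolvent set. Hence $\Delta$ is $(\mathcal D,L)$-controlled.

If $E$ is strictly block triangular and $\|E\|\le1$, the Neumann series for $(z-\Delta-E)^{-1}$ terminates after $n$ terms. Thus $\Delta+E$ is $(\mathcal D,nL^n)$-controlled. The path $\Delta+tE$, $0\le t\le1$, shows that it has the counts of $\Delta$. This applies to both $A$ and $A_\chi$.

Since $nL^ne^{-c/\varepsilon^2}\to0$, a last application of (S1) passes from $A$ to $T^\varepsilon$. ∎

## 5. Cycles

Let $P=\{\theta_j:j\in\mathbb Z_q\}$ be a cycle in (H). Near $(\theta_j,f(\theta_j))$ use the coordinates
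$$s=\theta_j+\omega_jx,\qquad t=f(\theta_j)+\omega_{j+1}y.$$
Write $f_j$ and $S_j$ for $f$ and $S$ in these coordinates.

Choose $\omega_j>0$ so that all $|f_j'(0)|<1$ if $|c_P|<1$, and all $|f_j'(0)|>1$ if $|c_P|>1$. When $c_P\neq0$, all these slopes can be given modulus $|c_P|^{1/q}$. When $c_P=0$, let $\omega_j$ increase rapidly around the cycle, starting just after a critical point.

Let $\chi_P$ be the indicator of the boxes $|x|,|y|<\delta'$ and their shifts, with $\delta'$ small.

**Proposition 7.** *For small $\varepsilon$, the spectrum of $T^\varepsilon_{\chi_P}$ in $\{|z|\ge r\}$ consists of simple eigenvalues $\nu(\varepsilon)$, one for each resonance of $P$ there. They have the asymptotics of Theorem 1(a), and for $|z|\ge r$,*
$$\|(z-T^\varepsilon_{\chi_P})^{-1}\|\le e^{C/\varepsilon}\Big(1+\sum_\nu|z-\nu|^{-1}\Big).$$

*Proof.* **Rescaling.** Put $\varsigma=1$ if $|c_P|<1$, and $\varsigma=-1$ otherwise. Let
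$$\mathcal H=L^2(\mathbb Z_q\times\mathbb R,\ e^{-2\varsigma|x|}dx).$$
Rescale the coordinates by $\varepsilon$. Then $T^\varepsilon_{\chi_P}$ becomes an operator $K^\varepsilon$ on $\mathcal H$, whose kernel from $(j,x)$ to $(j+1,y)$ is
$$1_{\{|x|,|y|<\delta'/\varepsilon\}}\ \frac{\omega_{j+1}}{\sqrt{2\pi}}\,a^\varepsilon(\varepsilon x,\varepsilon y)\,e^{-\Sigma_\varepsilon(x,y)^2/2}.$$
Here $a^\varepsilon$ is written in the $j$th chart, and
$$\Sigma_\eta(x,y)=\frac{S_j(\eta x,\eta y)}{\eta}=\int_0^1\nabla S_j(u\eta x,u\eta y)\cdot(x,y)\,du .$$
The Hilbert–Schmidt norm on $\mathcal H$ is the $L^2(dx\,dy)$ norm of the kernel multiplied by $e^{\varsigma(|y|-|x|)}$.

Suppose $|\eta x|,|\eta y|<\delta'$. Put $y_*=f_j(\eta x)/\eta$, interpreted as $f_j'(0)x$ when $\eta=0$, and put $d=|y-y_*|$. For small $\delta'$,
$$|\Sigma_\eta|\ge cd,\qquad |y_*|\le C|x|,\qquad \varsigma(|y_*|-|x|)\le-c|x|.$$
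It follows that
$$e^{-\Sigma_\eta^2/2+\varsigma(|y|-|x|)}\le e^{-c^2d^2/2+d-c|x|}\le Ce^{-c'(|x|+|y|)}.\tag{7}$$

**Expansion.** For $C^\ell$ data, the function $\eta\mapsto a_0(\eta x,\eta y)e^{-\Sigma_\eta^2/2}$ is $C^{\ell-1}$. Each of its derivatives is bounded by a polynomial in $|x|+|y|$ times $e^{-\Sigma_\eta^2/2}$. When $\ell=\infty$, the same holds for every coefficient of $a^\varepsilon$.

Apply Taylor's formula, (7) and dominated convergence. Removing the indicator from the Taylor coefficients costs $O(e^{-c/\varepsilon})$. We obtain, in Hilbert–Schmidt norm,
$$K^\varepsilon=\begin{cases}K_0+\varepsilon K_1+o(\varepsilon),&\ell=2,\\ K_0+\varepsilon K_1+O(\varepsilon^2),&\ell=3,\\ \sum_{n\le N}\varepsilon^nK_n+O(\varepsilon^{N+1})\ \text{ for every }N,&\ell=\infty.\end{cases}\tag{8}$$
The functions being expanded are invariant under $(\eta,x,y)\mapsto(-\eta,-x,-y)$, and the expansion of $a^\varepsilon$ has only even powers. Hence, with $\mathcal J\phi(j,x)=\phi(j,-x)$,
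$$\mathcal JK_n\mathcal J=(-1)^nK_n.\tag{9}$$

**The spectrum of $K_0$.** The kernel of $K_0$ is the normal density in $y$ with mean $f_j'(0)x$ and standard deviation $\sigma(\theta_j)/\omega_{j+1}$. If $q$ divides $n$, the kernel of $K_0^n$ from $(j,x)$ to $(j,y)$ is a normal density with mean $c_P^{n/q}x$ and variance independent of $x$. For $n\ge2$, the trace formula for a product of Hilbert–Schmidt operators gives
$$\operatorname{tr}K_0^n=\begin{cases}q/|1-c_P^{n/q}|,&q\mid n,\\0,&q\nmid n.\end{cases}$$
Summing a geometric series shows that this equals $\sum_\mu\mu^n$, taken over the resonances of $P$. The regularized determinant is therefore
$$\det{}_2(1-zK_0)=\prod_\mu(1-z\mu)e^{z\mu}.$$
So the nonzero eigenvalues of $K_0$ are exactly these resonances. They are distinct, hence simple.

**Conclusion.** A simple isolated eigenvalue depends analytically on the operator. By (9), the polynomial $\sum_{n\le N}\varepsilon^nK_n$ is similar to its value at $-\varepsilon$. Its eigenvalue near $\mu$ is therefore an even analytic function of $\varepsilon$. Together with (8), this proves the asymptotics.

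Norm convergence and simplicity also give $\|(z-K^\varepsilon)^{-1}\|\le C(1+\sum_\nu|z-\nu|^{-1})$ for $|z|\ge r$. Let $A_1:\mathcal B\to\mathcal H$ restrict to the arcs around $P$, rescale, and extend by zero. Let $A_2:\mathcal H\to\mathcal B$ apply the kernel of $K^\varepsilon$ and undo the scaling. Both norms are at most $e^{C/\varepsilon}$, and $A_1A_2=K^\varepsilon$, $A_2A_1=T^\varepsilon_{\chi_P}$. The identity in (S2) finishes the proof. ∎

## 6. The expanding set

Assume $C^\infty$ data and $\Lambda\ne\emptyset$. Let $\chi_\Lambda$ be a cutoff as in (6), with $\chi_1=1$ near $\Lambda$. Choose $n_0$ with $|(f^{n_0})'|\ge3$ on $\Lambda$. Take $\operatorname{supp}\chi_1$ close enough to $\Lambda$, and $y_0$ small enough, that:

- $R\cap\operatorname{supp}\chi_1=\Lambda$;
- $\partial_s\Phi\ne0$ on the support of $A$;
- every composition of $n_0$ maps $\Phi(\cdot,y_i)$ with $|y_i|\le y_0$ has derivative of modulus at least 2 on $\operatorname{supp}\chi_1$.

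**Proposition 8.** *For small $\varepsilon$, the spectrum of $M^\varepsilon$ on $\mathcal B$ in $\{|z|\ge r\}$ consists of eigenvalues $\nu(\varepsilon)$ converging, with multiplicity, to the resonances of $\Lambda$ there. Each cluster is the spectrum of a matrix with a complete expansion in $\varepsilon^2$. For $|z|\ge r$,*
$$\|(z-M^\varepsilon)^{-1}\|\le\varepsilon^{-C}\Big(1+\sum_\nu|z-\nu|^{-1}\Big)^C .$$

*Proof.* The transpose of $M^\varepsilon$ is $\mathcal L^\varepsilon=\mathbb E\,\mathcal L_{\varepsilon Z,\varepsilon^2}$, where
$$\mathcal L_{y,\eta}\varphi(t)=\sum_{s\in\mathbb S:\ \Phi(s,y)=t\bmod1}\frac{A(s,y,\eta)}{|\partial_s\Phi(s,y)|}\,\varphi(s).$$
Locally this is a finite sum of smooth weights times compositions with smooth inverse branches. Each derivative in $(y,\eta)$ costs at most one derivative of $\varphi$. Moreover, $\mathcal L^\varepsilon$ is even in $\varepsilon$. Taylor's formula gives $\|\mathcal L^\varepsilon-\mathcal L^0\|_{C^k\to C^{k-1}}=O(\varepsilon)$ and
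$$\Big\|\mathcal L^\varepsilon-\sum_{j<N}\varepsilon^{2j}\mathcal L_j\Big\|_{C^{k+2N}\to C^k}=O(\varepsilon^{2N}),\tag{10}$$
where $\mathcal L_0=\mathcal L^0$ and $\mathcal L_j:C^{k+2j}\to C^k$ is bounded for every $k$.

The operators $\mathcal L^\varepsilon$ are uniformly bounded on each $C^k$. Differentiate an $n_0$-fold product $k$ times. The terms containing $\varphi^{(k)}$ carry the $k$th power of the derivative of an inverse branch, so
$$\|(\mathcal L^\varepsilon)^{n_0}\varphi\|_{C^k}\le B\,2^{-k}\|\varphi\|_{C^k}+C_k\|\varphi\|_{C^{k-1}},$$
with $B$ independent of $k$ and $\varepsilon$. Fix a large $k$ with $\alpha=(B2^{-k})^{1/n_0}<\min(r,1)$. Iteration gives, uniformly for small $\varepsilon\geq0$,
$$\|(\mathcal L^\varepsilon)^n\|_{C^{k-1}}\le C^n,\qquad \|(\mathcal L^\varepsilon)^n\varphi\|_{C^k}\le C\alpha^n\|\varphi\|_{C^k}+C^n\|\varphi\|_{C^{k-1}}.$$

We now use two published results.

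- **Keller–Liverani [KL].** Assume these two inequalities, compactness of $C^k\subset C^{k-1}$, and convergence in the norm $C^k\to C^{k-1}$. Then the essential spectral radii on $C^k$ are at most $\alpha$. For small $\varepsilon$, the resolvents are uniformly bounded on each closed subset of $\{|z|\ge r\}$ that avoids $\operatorname{spec}\mathcal L^0$. The Riesz projections around the eigenvalues of $\mathcal L^0$ in that region keep their ranks.
- **Ruelle [R].** Consider $\mathcal L^0\varphi(t)=\sum_{f(s)=t}\chi_1(s)\varphi(s)/|f'(s)|$, with $C^\infty$ weights and inverse branches that contract in an adapted metric. Its dynamical determinant is entire. For large $k$, its eigenvalues on $C^k$ of modulus at least $r$ are the reciprocals of the zeros in $\{|z|\le1/r\}$, with multiplicity.

Here the determinant is $d_\Lambda$, because every cycle in $\operatorname{supp}\chi_1$ lies in $\Lambda$, where $\chi_1=1$.

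Fix a resonance $\mu$ of multiplicity $m$, and a small circle around it. Let $\mathcal R^\varepsilon$ be the resolvent on this circle, and $\Pi^\varepsilon$ the Riesz projection. The bound on the essential spectral radius also holds on $C^{k'}$ for $k'\ge k$. Hence $\mathcal R^0$ is bounded on every such $C^{k'}$. Since $C^{k'}$ is dense in $C^k$ and $\Pi^0$ has finite rank, the range of $\Pi^0$ consists of $C^\infty$ functions.

With $E=\mathcal L^\varepsilon-\mathcal L^0$, the resolvent identity gives, as in [GL],
$$\mathcal R^\varepsilon=\sum_{j<N}\mathcal R^0(E\mathcal R^0)^j+\mathcal R^\varepsilon(E\mathcal R^0)^N.$$
Apply this to $\varphi\in C^\infty$. By (10), the last term is $O(\varepsilon^{2N})$ in $C^k$, and the other terms have complete expansions in $\varepsilon^2$. Integrating around the circle gives such expansions for $\Pi^\varepsilon\varphi$ and $\mathcal L^\varepsilon\Pi^\varepsilon\varphi$.

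Choose a basis $\varphi_1,\dots,\varphi_m$ of $\operatorname{ran}\Pi^0$, and dual functionals $l_i\in(C^k)^*$. For small $\varepsilon$, the vectors $\Pi^\varepsilon\varphi_j$ form a basis of $\operatorname{ran}\Pi^\varepsilon$. In this basis $\mathcal L^\varepsilon$ has the matrix
$$(l_i\Pi^\varepsilon\varphi_j)^{-1}\,(l_i\mathcal L^\varepsilon\Pi^\varepsilon\varphi_j),$$
which has the required expansion.

Inside the circle, $(z-\mathcal L^\varepsilon)^{-1}(1-\Pi^\varepsilon)$ is uniformly bounded by the maximum principle. By Cramer's rule, $(z-\mathcal L^\varepsilon)^{-1}\Pi^\varepsilon$ is bounded by $C\prod_\nu|z-\nu|^{-1}$, the product being over the cluster.

To return to $\mathcal B$, let $A_1:\mathcal B\to(C^k)^*$ be the natural map. Let $A_2:(C^k)^*\to\mathcal B$ pair a functional with the kernel $M^\varepsilon(s,\cdot)$. Then
$$A_1A_2=(\mathcal L^\varepsilon)^*,\qquad A_2A_1=M^\varepsilon,\qquad \|A_1\|\|A_2\|=O(\varepsilon^{-k-1}).$$
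The identity in (S2) completes the proof. ∎

## 7. Proof of Theorem 1 and sharpness

Choose the cutoffs so that the kernel belonging to each piece of $R$ is supported in $U\times U$, for pairwise disjoint neighbourhoods $U$ of the pieces. Put $\chi=\chi_\Lambda+\sum_P\chi_P$, with $\chi_\Lambda=0$ if $\Lambda=\emptyset$. Then $T^\varepsilon_\chi$ is block diagonal.

Let $\nu_1(\varepsilon),\dots,\nu_J(\varepsilon)$ be the eigenvalues supplied by Propositions 7 and 8. Fix $N$ and set
$$\mathcal D=\{|z|<r\}\cup\bigcup_j\{|z-\nu_j(\varepsilon)|<\varepsilon^N\}.$$
Each cycle block is $(\mathcal D,e^{C/\varepsilon})$-controlled. The operator $M^\varepsilon$ is $(\mathcal D,\varepsilon^{-C_N})$-controlled. By (6) and (S1), so is $T^\varepsilon_{\chi_\Lambda}$, up to a factor 2 and with the same counts.

Lemma 6 now gives $\operatorname{spec}T^\varepsilon\subset\mathcal D$. Each component of $\mathcal D$ other than $\{|z|<r\}$ contains as many eigenvalues of $T^\varepsilon$ as points $\nu_j$. The two lists can therefore be matched with error at most $2J\varepsilon^N$. Since $N$ is arbitrary, an optimal matching has error $O(\varepsilon^\infty)$. This proves Theorem 1. ∎

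**Proposition 9.** *Assume (H) and $C^\infty$ data. Let $P=\{\theta\}$ be a fixed point with $0<|c_P|<1$. Choose a smooth function $\kappa$ on $\mathbb S$ with*
$$\kappa(\theta)=0,\qquad \kappa'(\theta)=1,\qquad \kappa\circ f=c_P\kappa+O(|s-\theta|^4).$$
*With $G^{-1}$ the local inverse near $f(\theta)$, put*
$$u(s)=\tfrac12\big(v(f(s))-v(s)\big)\,(\kappa\circ G^{-1})''(H(s)).$$
*Then the eigenvalue attached to the resonance $c_P$ of $P$ is $c_P+u'(\theta)\varepsilon^2+O(\varepsilon^4)$.*

*Proof.* Let $s$ be near $\theta$ and let $\phi$ be smooth on $\mathbb R$. Lemma 4 and the change of variables in (6) give
$$\mathbb E_s\phi(\tau\wedge t_*)=\phi(f(s))+\varepsilon^2\mathcal A_s\phi+O(\varepsilon^4),$$
where $\mathcal A_s$ is a linear functional of the 2-jet of $\phi$ at $f(s)$. Clearly $\mathcal A_s1=0$. Apply optional stopping at $\tau\wedge t_*$ to the martingales $Y_t-H(s)$ and $(Y_t-H(s))^2-\varepsilon^2(v(t)-v(s))$. This yields
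$$\mathcal A_s(G-H(s))=0,\qquad \mathcal A_s\big((G-H(s))^2\big)=v(f(s))-v(s).$$
These three values determine $\mathcal A_s$, and give $\mathcal A_s\kappa=u(s)$.

For $\phi=\kappa+\varepsilon^2u(\theta)/(c_P-1)$ we obtain
$$\big(T^\varepsilon-c_P-\varepsilon^2u'(\theta)\big)\phi=O\big((|s-\theta|+\varepsilon)^4\big).$$
On the arc around $\theta$, replacing $T^\varepsilon$ by $T^\varepsilon_{\chi_P}$ makes an exponentially small change. After rescaling, $\phi/\varepsilon$ has a nonzero limit in $\mathcal H$, and its residual is $O(\varepsilon^3)$. The resolvent bound for $K^\varepsilon$ locates the eigenvalue up to $O(\varepsilon^3)$. By (1), the error is in fact $O(\varepsilon^4)$. ∎

In example (2), $f(s)=s+1-k\sin2\pi s$. Near $\theta=0$ we may take
$$\kappa(s)=s+\frac{2\pi^2}{3c_P(1+c_P)}\,s^3.$$
Then $u'(0)=\frac12c_P\kappa'''(0)=2\pi^2/(1+c_P)$, as claimed.

## 8. Proof of Theorem 2

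We average over the Diophantine rotation. This idea is familiar from non-selfadjoint semiclassical analysis; see [HS].

**Step 1: the symbol.** Use (6) with $K=\mathbb S$ and $\chi_1=1$. By Lemma 4, $\|T^\varepsilon-M^\varepsilon\|_{\mathcal B}=O(\varepsilon^\infty)$. Change variables by $x=\psi(s)$ and $\psi(t)=x+\rho+w$. Put
$$V(x)=\sigma(s)^2\psi'(f(s))^2>0,\qquad\text{so that}\qquad \int_0^1V\,dx=D.$$
Then $S^2=w^2\omega(x,w)$, where $\omega\ge c$ is smooth and $\omega(x,0)=1/V(x)$. Thus
$$M^\varepsilon\phi(x)=\int\frac{\tilde a(x,\varepsilon z,\varepsilon^2)}{\sqrt{2\pi}}\,e^{-z^2\omega(x,\varepsilon z)/2}\,\phi(x+\rho+\varepsilon z)\,dz.\tag{11}$$
Here $\tilde a$ is smooth, has compact support in its second variable, and satisfies $\tilde a(x,0,0)=V(x)^{-1/2}$.

Let $e_k(x)=e^{2\pi ikx}$ and $U\phi=\phi(\cdot+\rho)$. A *symbol* is a smooth function $a(x,\xi,\varepsilon)$ on $\mathbb S\times\mathbb R\times[0,\varepsilon_0]$ that is bounded with all its derivatives. On $L^2(\mathbb S)$ define
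$$\operatorname{Op}(a)e_k=a(\cdot,\varepsilon k,\varepsilon)\,e_k.$$
Expanding $a$ in its Fourier series in $x$ gives
$$\|\operatorname{Op}(a)\|\le\sum_j\sup_\xi|\hat a(j,\xi)|\le C\sup_\xi\|a(\cdot,\xi)\|_{C^2}.\tag{12}$$
Also $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$, where
$$a\#b=\sum_ja(x,\xi+\varepsilon j)\,\hat b(j,\xi)\,e_j(x)\ \sim\ \sum_{n\ge0}\frac{\varepsilon^n}{n!\,(2\pi i)^n}\,\partial_\xi^na\,\partial_x^nb.\tag{13}$$
This expansion is uniform, with all derivatives, by Taylor's formula and the rapid decay of $\hat b$. Finally, $U\operatorname{Op}(b)=\operatorname{Op}(b^\rho)U$, where $b^\rho(x,\xi)=b(x+\rho,\xi)$.

Every derivative of the kernel in (11) is $O(e^{-cz^2})$. Its Fourier transform in $z$ is therefore a symbol $m$, and $M^\varepsilon=\operatorname{Op}(m)U$. We have $m|_{\varepsilon=0}=e^{-2\pi^2V(x)\xi^2}$. Each Taylor coefficient of $m$ in $\varepsilon$ is this Gaussian times a polynomial in $\xi$ with smooth coefficients in $x$.

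**Step 2: formal diagonalization.** Since $\rho$ is Diophantine, Fourier series give a smooth solution of $u(x+\rho)-u(x)=F(x)$ for every smooth $F$ of mean zero. Choose a real $u$ with
$$u(x+\rho)-u(x)=2\pi^2(V(x)-D).$$
We solve the formal equation $m\#b^\rho=\lambda b$ with
$$b=e^{\xi^2u(x)}\Big(1+\sum_{j\ge1}\varepsilon^j\beta_j(x,\xi)\Big),\qquad \lambda=e^{-2\pi^2D\xi^2}\Big(1+\sum_{j\ge1}\varepsilon^jQ_j(\xi)\Big).$$
The equation holds at order zero by the choice of $u$. After division by $e^{\xi^2u-2\pi^2D\xi^2}$, the equation at order $j$ is
$$\beta_j(x+\rho,\xi)-\beta_j(x,\xi)=Q_j(\xi)-F_j(x,\xi).$$
Here $F_j$ is determined by the earlier terms. By (13) and induction, it is a polynomial in $\xi$ with smooth coefficients. Set $Q_j=\int_0^1F_j\,dx$ and solve for $\beta_j$ coefficient by coefficient.

**Step 3: conjugation.** Let $n=N+2$, and let $\Xi>\xi_r$ be a large constant, chosen below. Take $\zeta\in C_c^\infty(\mathbb R)$ with $0\le\zeta\le1$ and $\zeta=1$ near $[-\Xi,\Xi]$. Put
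$$B=\operatorname{Op}\Big(e^{\zeta(\xi)\xi^2u(x)}\Big(1+\zeta(\xi)\sum_{1\le j<n}\varepsilon^j\beta_j\Big)\Big).$$
By (12) and (13), $\operatorname{Op}(e^{-\zeta\xi^2u})$ is a two-sided inverse of $B$ up to $O(\varepsilon)$. So $B$ and $B^{-1}$ are uniformly bounded for small $\varepsilon$. Let $M'=B^{-1}M^\varepsilon B$, and let $\Pi$ be the orthogonal projection onto the modes $|\varepsilon k|\le\Xi$.

For these modes, let $\mu_k$ be the main term of (3) with $n$ in place of $N$. Step 2 gives $\|M'e_k-\mu_ke_k\|_2=O(\varepsilon^n)$, uniformly in $k$. There are $O(1/\varepsilon)$ such modes. With $\Delta=\operatorname{diag}(\mu_k)$, the Cauchy–Schwarz inequality gives
$$\|(M'-\Delta)\Pi\|=O(\varepsilon^{n-1/2}).\tag{14}$$

For the remaining modes, (13) gives $M'=\operatorname{Op}(m')U+O(\varepsilon)$, where
$$m'=\exp\big(-2\pi^2\xi^2[(1-\zeta)V+\zeta D]\big).$$
We have $\|m'(\cdot,\xi)\|_{C^2}\le C(1+\xi^4)e^{-2\pi^2\xi^2\min V}$, with $C$ independent of $\Xi$ and $\zeta$. For $\operatorname{Op}(m')(1-\Pi)$, estimate (12) needs the supremum only over $|\xi|>\Xi$. We can therefore fix $\Xi$ so large that, for small $\varepsilon$,
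$$\|M'(1-\Pi)\|\le r/4.\tag{15}$$

**Step 4: counting.** Set
$$\mathcal D=\{|z|<r/2\}\cup\bigcup_{|\varepsilon k|\le\Xi}\{|z-\mu_k|<\varepsilon^{n-1}\}.$$
The operator $M''=\Delta\Pi+M'(1-\Pi)$ is block triangular. One diagonal block is the normal operator $\Delta$. The other blocks have norm at most $r/4$, by (15). Hence $M''$ is $(\mathcal D,C\varepsilon^{1-n})$-controlled, and its counts are the numbers of $\mu_k$ in the components of $\mathcal D$.

By (14) and (S1), the same holds for $M'$, and hence for $M^\varepsilon$ on $L^2$. The map $M^\varepsilon:L^2\to\mathcal B$ has norm $O(1/\varepsilon)$. So (S2) transfers the conclusion to $\mathcal B$, with a resolvent bound polynomial in $1/\varepsilon$. Then (S1) transfers it to $T^\varepsilon$.

The diameters of the small discs sum to $O(\varepsilon^{n-2})=O(\varepsilon^N)$. The component of $\mathcal D$ containing 0 therefore lies in $\{|z|<r\}$. In every other component, the eigenvalues can be matched with the $\mu_k$ up to $O(\varepsilon^N)$. This proves (3).

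Since $|\lambda_k|=e^{-2\pi^2D\varepsilon^2k^2}+O(\varepsilon)$, the description of $\mathcal K$ and the counting formula follow.

Finally, fix $\xi>0$ and an angle. For each $\eta>0$, the integers $k$ for which $2\pi k\rho$ is within $\eta$ of that angle, modulo $2\pi$, have bounded gaps. One of them therefore satisfies $\varepsilon k=\xi+O(\varepsilon)$. By (3), every point with $0<|z|<1$ is a limit of eigenvalues. Since $\|T^\varepsilon\|\le1$, Hausdorff convergence follows by compactness. ∎

## 9. Proof of Theorem 3

We first note a fact about basins. *Let $P$ be a cycle of regular points with $|c_P|<1$, and let $\theta\notin P$. If every $\Gamma$-orbit from $\theta$ converges to $P$, then $\theta\notin R$.*

To see this, choose an open $U\supset P$ such that $\bar U$ consists of regular points, $f(\bar U)\subset U$, and $\theta\notin\bar U$. For small $\delta$, a $\delta$-chain cannot leave $U$. Periodic $\delta$-chains through $\theta$ must therefore avoid $U$. If they existed for every $\delta$, a subsequential limit would be a $\Gamma$-orbit from $\theta$ that avoids $U$, a contradiction.

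**(a)** Under the hypotheses of [BM, Theorem 2], all points are regular, and the fact above shows that $R$ consists of the two fixed points.

In [BM, Theorem 3], the irregular points lie in a finite set $D_0$, called $D$ there. Condition (C′) says that the $\Gamma$-successors of $s\in D_0$ are the first touching and first crossing times. Condition (D3) implies that the forward orbits of these successors never meet $D_0$. Every $\Gamma$-orbit is therefore eventually an $f$-orbit. By (D1) and (D2), it converges to the regular attracting cycle $P$. Hence $R=P$.

**(b)** The map $h\mapsto f=G^{-1}\circ H$ is a homeomorphism, in the $C^\infty$ topology, onto the smooth degree-one lifts with $f(s)>s$. Its inverse is
$$h(s)=g(s)-e^{-\gamma s}\big(G(f(s))-G(s)\big).$$
By Kozlovski, Shen and van Strien [KSS], hyperbolic maps are dense among $C^\infty$ circle maps, and it is classical that they form an open set. Such a map has finitely many hyperbolic attracting cycles and is uniformly expanding on the complement of their basins. Let $\Lambda$ be the intersection of $R$ with that complement. It is compact and forward invariant, and the fact above gives (H).

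**(c)** Restrict $a$ to a compact interval. Since
$$\partial_a(G(t)-H(s))=\int_s^te^{\gamma u}du>0,$$
we have $\partial_af_a\le-c$. Since $f_a'>0$, also $\partial_af_a^q\le-c$ for every $q\ge1$.

The set $\{(s,a):f_a^q(s)=s+p\}$ is therefore locally a smooth graph $a=a(s)$. Its critical points are exactly the points with $(f_a^q)'(s)=1$. By Sard's theorem, for almost every $a$ no cycle has multiplier 1. If such an $a$ has rational rotation number, there are finitely many cycles, all hyperbolic, and every other orbit converges to an attracting one. Then (H) holds.

It remains to show that Liouville rotation numbers occur on a null set. Tsujii [T] proved results of this kind, and the following argument suffices here. Suppose that $a<a'$ both have rotation number in $(p/q,\ p/q+q^{-4}]$. Then $f_{a'}^q(s)-s-p>0$ for all $s$, whereas $f_a^q(s)-s-p\le q^{-3}$ for some $s$. Hence $a'-a\le q^{-3}/c$. The same bound holds on the other side of $p/q$.

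For each $q$, only $O(q)$ values of $p$ are relevant. So the set of $a$ with $0<|\rho(a)-p/q|\le q^{-4}$ for some $p$ has measure $O(q^{-2})$. By the Borel–Cantelli lemma, $\rho(a)$ is rational or Diophantine for almost every $a$. ∎

## References

[BM] P. Baxendale, J. Mayberry, *A spectral analysis of the sequence of firing phases in stochastic integrate-and-fire oscillators*, arXiv:0907.3700.

[BR] A. Borisyuk, F. Rassoul-Agha, *Quasiperiodicity and phase locking in stochastic circle maps: a spectral approach*, Physica D 288 (2014).

[BY] V. Baladi, L.-S. Young, *On the spectra of randomly perturbed expanding maps*, Comm. Math. Phys. 156 (1993).

[CDMV] P. Cvitanović, C. Dettmann, R. Mainieri, G. Vattay, *Trace formulas for stochastic evolution operators: weak noise perturbation theory*, J. Stat. Phys. 93 (1998).

[D] J. Durbin, with an appendix by D. Williams, *The first-passage density of the Brownian motion process to a curved boundary*, J. Appl. Probab. 29 (1992).

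[F1] B. Ferebee, *The tangent approximation to one-sided Brownian exit densities*, Z. Wahrsch. Verw. Gebiete 61 (1982).

[F2] B. Ferebee, *An asymptotic expansion for one-sided Brownian exit densities*, Z. Wahrsch. Verw. Gebiete 63 (1983).

[GL] S. Gouëzel, C. Liverani, *Banach spaces adapted to Anosov systems*, Ergodic Theory Dynam. Systems 26 (2006).

[HS] M. Hitrik, J. Sjöstrand, *Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two*, arXiv:1102.0889.

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

[KSS] O. Kozlovski, W. Shen, S. van Strien, *Density of hyperbolicity in dimension one*, Ann. of Math. 166 (2007).

[M] J. Mayberry, *Gaussian perturbations of circle maps: a spectral approach*, Ann. Appl. Probab. 19 (2009), 1143–1171.

[R] D. Ruelle, *An extension of the theory of Fredholm determinants*, Publ. Math. IHÉS 72 (1990).

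[T] M. Tsujii, *Rotation number and one-parameter families of circle diffeomorphisms*, Ergodic Theory Dynam. Systems 12 (1992).

[Y] J.-C. Yoccoz, *Conjugaison différentiable des difféomorphismes du cercle dont le nombre de rotation vérifie une condition diophantienne*, Ann. Sci. École Norm. Sup. 17 (1984).
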